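\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Schr\"odinger type propagators on modulation spaces]{A short proof of the boundedness of Schr\"odinger type propagators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Nicola proved that a Fourier integral operator of Schr\"odinger type is bounded on the modulation space $\cM^{p,q}$ if its symbol lies in a suitably weighted Sj\"ostrand class. We give a short, self-contained proof that treats all $1\leq p,q\leq\infty$ at once and shows that the operator takes values in $\cM^{\min(p,q)}$. It consists of a pointwise bound for a short-time Fourier transform, two changes of variables and H\"older's inequality. No interpolation is used, and the case $p=q$ is not assumed. The same bound gives the two companion theorems of Cordero and Nicola.
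\end{abstract}

\maketitle

\section{Introduction}

We consider Fourier integral operators (FIOs) of the form
\begin{equation}\label{fio}
Tf(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,\qquad f\in\cS(\rd).
\end{equation}
Throughout, the phase $\Phi$ is \emph{tame}. This means that it is real-valued and smooth on $\rdd$ and that, for some $C_\alpha,\delta>0$,
\begin{gather}
|\partial^\alpha\Phi(x,\eta)|\leq C_\alpha\qquad\text{for }|\alpha|\geq2,\label{bounded}\\
|\det\Phi''_{x\eta}(x,\eta)|\geq\delta\label{nondeg}
\end{gather}
at every point. Propagators of Schr\"odinger equations with potentials of at most quadratic growth are the motivating examples.

The modulation space $M^{p,q}(\rd)$ consists of the distributions whose short-time Fourier transform (STFT) is $L^p$ in position and then $L^q$ in frequency. We write $\cM^{p,q}$ for the closure of $\cS$ in it, and $\cM^p=\cM^{p,p}$. Symbols are taken in the Sj\"ostrand class $M^{\infty,1}(\rdd)$, weighted by $v_{s_1,s_2}(x,\eta)=\la x\ra^{s_1}\la\eta\ra^{s_2}$. The definitions are recalled in Section \ref{prelim}.

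For $\sigma\in M^{\infty,1}$ the operator $T$ is bounded on $L^2$ \cite{B} and on every $\cM^p$ \cite{CNR,TCG}. It need not be bounded on $\cM^{p,q}$ when $p\neq q$, as multiplication by $e^{\pi i|x|^2}$ shows \cite{CNR}. The main theorem of Cordero and Nicola \cite[Theorem 1.2]{CN} says that decay of the symbol restores boundedness. We prove it in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\Phi$ be tame, $1\leq p,q\leq\infty$, and $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}(\rdd)$. Assume one of the following:
\begin{itemize}
\item[(i)] $p=q$ and $s_1,s_2\geq0$;
\item[(ii)] $q<p$, $s_1>d\big(\frac1q-\frac1p\big)$ and $s_2\geq0$;
\item[(iii)] $p<q$, $s_1\geq0$ and $s_2>d\big(\frac1p-\frac1q\big)$.
\end{itemize}
Put $r=\min(p,q)$. Then $T$ extends to a bounded operator $\cM^{p,q}\to\cM^r$, hence to a bounded operator on $\cM^{p,q}$, and
\begin{equation}\label{mainest}
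\|Tf\|_{M^{p,q}}\lesssim\|Tf\|_{M^r}\lesssim\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}\|f\|_{M^{p,q}}.
\end{equation}
\end{theorem}

The proof in \cite{CN} quotes case (i) from \cite{CNR}. It then treats $(p,q)=(\infty,1)$ and $(1,\infty)$ by mixed-norm Schur tests and Bernstein-type inequalities, moves the weights from the symbol to the spaces by lifting theorems, and interpolates. Cordero, Tabacco and Wahlberg \cite{CTW} reach other symbol classes by interpolating further from this result. Guo and Zhao \cite{GZ} gave a different proof, which allows rougher phases and determines the sharp range of exponents. It uses kernel theorems and product inequalities in four mixed modulation spaces to obtain four endpoint estimates, and again concludes by complex interpolation.

Here we bound $\la Tf,h\ra$ directly by the integral over $(x,\eta)$ of a product of three functions: the weight $1/v_{s_1,s_2}$, the STFT of $f$, and the STFT of $h$. A change of variables in $x$ controls the second factor in $L^{p,q}$. A change of variables in $\eta$ controls the third factor in $L^{r'}$. This is the reason for aiming at $M^r$: the dual norm has equal exponents, so we may integrate in $\eta$ first. H\"older's inequality finishes the proof, and (i)--(iii) say precisely that the weight has finite norm in the remaining Lebesgue space.

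The first step is not new in substance. Localizing by the STFT and expanding the phase by Taylor's formula goes back to Boulkhemair \cite{B}. Concetti, Garello and Toft \cite{CT,TCG} combined this with duality, and for $p=q$ our argument is essentially a smooth-phase version of theirs. Lemma \ref{kernel} below is a variant of the Gabor matrix estimates of \cite{CNR,CN}, and for $\Phi=x\eta$ of the almost diagonalization in \cite{G2}. We prove it from scratch. Our contribution is the direct passage from that estimate to all pairs $(p,q)$, through the space $M^{\min(p,q)}$.

The method also gives the other two theorems stated in the introduction of \cite{CN}, namely \cite[Theorems 1.1 and 1.3]{CN}.

\begin{theorem}\label{flat}
Let $\Phi$ be tame and $\sigma\in M^{\infty,1}(\rdd)$. If
\begin{equation}\label{flatcond}
\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty,
\end{equation}
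then $T$ extends to a bounded operator on $\cM^{p,q}$ for all $1\leq p,q\leq\infty$.
\end{theorem}

\begin{theorem}\label{swap}
Let $\Phi$ be tame and $1\leq q<p\leq\infty$. Assume either
\begin{itemize}
\item[(a)] $\sigma\in M^{\infty,1}(\rdd)$ and $\inf_{\rdd}|\det\Phi''_{xx}|>0$, or
\item[(b)] $\sigma\in M^{\infty,1}_{v_{s,0}\otimes1}(\rdd)$ with $s>d\big(\frac1q-\frac1p\big)$.
\end{itemize}
Then $T$ extends to a bounded operator $\cM^{p,q}\to\cM^{q,p}$.
\end{theorem}

Section \ref{prelim} lists the textbook facts that we use. Theorems \ref{main} and \ref{flat} are proved in Section \ref{secmain}, and Theorem \ref{swap} in Section \ref{secswap}.

\medskip
\textbf{Notation.} The scalar product of $x,y\in\R^n$ is $xy$, and $\la x\ra=(1+|x|^2)^{1/2}$. We set $\hat f(\eta)=\int f(t)e^{-2\pi it\eta}dt$ and $\la f,h\ra=\int f\bar h$. The exponent conjugate to $p$ is $p'$. In $\|F\|_{L^{p,q}}$ one takes the $L^p$ norm in the first variable and then the $L^q$ norm in the second. Constants implicit in $\lesssim$ may depend on $d$, $\Phi$ and the exponents, but on nothing else.

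\section{Preliminary results}\label{prelim}

\subsection{Modulation spaces}
The STFT of $f\in\cS'(\R^n)$ with window $\gamma\in\cS(\R^n)$ is
\[
V_\gamma f(x,\xi)=\int_{\R^n}f(t)\overline{\gamma(t-x)}e^{-2\pi it\xi}\,dt .
\]
All nonzero windows give equivalent modulation space norms \cite[Proposition 11.3.2]{G}. We use $g(t)=e^{-\pi|t|^2}$ on $\rd$ and $G=g\otimes g$ on $\rdd$. Thus
\[
\|f\|_{M^{p,q}}=\|V_gf\|_{L^{p,q}},\qquad M^p=M^{p,p}.
\]
For symbols we put $w=1/v_{s_1,s_2}$ and
\begin{equation}\label{defS}
S(\zeta)=\sup_{z\in\rdd}\frac{|V_G\sigma(z,\zeta)|}{w(z)},\qquad
\|\sigma\|:=\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}=\|S\|_{L^1(\rdd)}.
\end{equation}
We always have $s_1,s_2\geq0$. By Fourier inversion $\sigma$ is then a bounded function, so \eqref{fio} converges absolutely and $Tf\in L^\infty$.

Since $\hat g=g$, Parseval's formula gives
\begin{equation}\label{fund}
\big|V_g\overline{\hat f}\,(\eta,y)\big|=|V_gf(y,\eta)|.
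\end{equation}
We also need Moyal's identity in the form
\begin{equation}\label{moyal}
\iint V_{G^2}K(z,\zeta)\,\overline{V_GU(z,\zeta)}\,d\zeta\,dz=\la K,U\ra\int G^3,
\end{equation}
for $K\in L^\infty(\rdd)$ and $U\in\cS(\rdd)$. To check it, note that by Parseval's formula the inner integral equals $\int K(t)\overline{U(t)}G(t-z)^3\,dt$.

The following facts hold for all exponents in $[1,\infty]$.
\begin{itemize}
\item[(M1)] $M^{p_1,q_1}\hookrightarrow M^{p_2,q_2}$ if $p_1\leq p_2$ and $q_1\leq q_2$, and $\cS$ is dense in $M^1$ \cite[Theorem 12.2.2, Proposition 11.3.4]{G}. Consequently $M^1\subset\cM^{p,q}$.
\item[(M2)] For every $u\in\cS'(\rd)$,
\[
\|u\|_{M^{p,q}}\lesssim\sup\big\{|\la u,h\ra|:\ h\in\cS(\rd),\ \|h\|_{M^{p',q'}}\leq1\big\}.
\]
\end{itemize}
For (M2), let $A$ be a bounded, compactly supported function on $\rdd$. Then $h=V_g^*A$ is a Schwartz function with $\|h\|_{M^{p',q'}}\lesssim\|A\|_{L^{p',q'}}$ \cite[Propositions 11.2.4 and 11.3.2]{G}, and $\la u,h\ra=\la V_gu,A\ra$. Now take the supremum over $\|A\|_{L^{p',q'}}\leq1$.

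\subsection{Changes of variables}
Hadamard's theorem states that a smooth map $\kappa:\rd\to\rd$ is a diffeomorphism onto $\rd$ if its Jacobian matrix $\kappa'$ is everywhere invertible and $(\kappa')^{-1}$ is bounded; see \cite[Theorem 1.22]{S}. By Cramer's rule this is the case if $\kappa'$ is bounded and $|\det\kappa'|\geq c>0$. For such a map,
\begin{equation}\label{change}
\|\varphi\circ\kappa\|_{L^p}\leq c^{-1/p}\|\varphi\|_{L^p},\qquad1\leq p\leq\infty.
\end{equation}
By \eqref{bounded} and \eqref{nondeg}, this applies with $c=\delta$ to $x\mapsto\nabla_\eta\Phi(x,\eta)$ for fixed $\eta$, to $\eta\mapsto\nabla_x\Phi(x,\eta)$ for fixed $x$, and to their translates.

\section{Boundedness of FIOs on $\cM^{p,q}$}\label{secmain}

Let $K=e^{2\pi i\Phi}\sigma$. We first show that near a point $z\in\rdd$ the frequencies of $K$ concentrate at $\nabla\Phi(z)$.

\begin{lemma}\label{kernel}
Let $W=S*\la\cdot\ra^{-2d-1}$, so that $\|W\|_{L^1(\rdd)}\lesssim\|\sigma\|$. Then
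\begin{equation}\label{pointwise}
|V_{G^2}K(z,\nabla\Phi(z)+\zeta)|\lesssim w(z)W(\zeta),\qquad z,\zeta\in\rdd.
\end{equation}
\end{lemma}

\begin{proof}
Put $R_z(t)=\Phi(z+t)-\Phi(z)-\nabla\Phi(z)t$. The left-hand side of \eqref{pointwise} equals
\[
\Big|\int_{\rdd}\big[\sigma(z+t)G(t)\big]\big[e^{2\pi iR_z(t)}G(t)\big]e^{-2\pi it\zeta}\,dt\Big|.
\]
The Fourier transform of the first bracket has modulus $|V_G\sigma(z,\cdot)|\leq w(z)S$. By \eqref{bounded}, each derivative of $R_z$ of positive order is $O(\la t\ra)$, uniformly in $z$. Since $R_z$ is real, each derivative of the second bracket is bounded in $L^1$, uniformly in $z$. Its Fourier transform is therefore $O(\la\cdot\ra^{-2d-1})$, uniformly in $z$. The Fourier transform of the product is the convolution of the two transforms, which gives \eqref{pointwise}.
\end{proof}

For $f,h\in\cS(\rd)$ and $a,b\in\rd$, define
\begin{align*}
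F_b(x,\eta)&=|V_gf(\nabla_\eta\Phi(x,\eta)+b,\,\eta)|,\\
H_a(x,\eta)&=|V_gh(x,\,\nabla_x\Phi(x,\eta)+a)|.
\end{align*}

\begin{proposition}\label{bilinear}
We have
\begin{equation}\label{key}
|\la Tf,h\ra|\lesssim\|\sigma\|\sup_{a,b\in\rd}\iint w\,F_b\,H_a\,dx\,d\eta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{fio}, $\la Tf,h\ra=\la K,U\ra$ with $U=h\otimes\overline{\hat f}$. Apply \eqref{moyal}, replace $\zeta$ by $\nabla\Phi(z)+\zeta$ in the inner integral, and use \eqref{pointwise}. This gives
\[
|\la Tf,h\ra|\lesssim\int W(\zeta)\int w(z)\,|V_GU(z,\nabla\Phi(z)+\zeta)|\,dz\,d\zeta .
\]
Write $z=(x,\eta)$ and $\zeta=(a,b)$. Since $U$ and $G$ are tensor products, \eqref{fund} shows that $|V_GU(z,\nabla\Phi(z)+\zeta)|=H_a(z)F_b(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{change} to $F_b$ in the variable $x$ for each fixed $\eta$, and to $H_a$ in the variable $\eta$ for each fixed $x$. Taking the norm in the other variable, we get
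\begin{equation}\label{FH}
\|F_b\|_{L^{p,q}}\leq\delta^{-1/p}\|f\|_{M^{p,q}},\qquad
\|H_a\|_{L^{r'}(\rdd)}\leq\delta^{-1/r'}\|h\|_{M^{r'}}.
\end{equation}
Define $\mu,\nu\in[1,\infty]$ by $\frac1\mu=\frac1r-\frac1p$ and $\frac1\nu=\frac1r-\frac1q$. H\"older's inequality, first in $x$ and then in $\eta$, gives
\[
\iint w\,F_b\,H_a\,dx\,d\eta\leq
\|\la\cdot\ra^{-s_1}\|_{L^\mu}\,\|\la\cdot\ra^{-s_2}\|_{L^\nu}\,\|F_b\|_{L^{p,q}}\,\|H_a\|_{L^{r'}}.
\]
The first two factors are finite. Indeed $s_1,s_2\geq0$, and
\begin{itemize}
\item in case (i), $\mu=\nu=\infty$;
\item in case (ii), $\nu=\infty$ and $s_1\mu>d$;
\item in case (iii), $\mu=\infty$ and $s_2\nu>d$.
\end{itemize}
Hence \eqref{key} and \eqref{FH} yield $|\la Tf,h\ra|\lesssim\|\sigma\|\,\|f\|_{M^{p,q}}\|h\|_{M^{r'}}$. By (M2) and (M1), this proves \eqref{mainest} for $f\in\cS$.

Finally, the estimate for $p=q=1$ holds whenever $s_1,s_2\geq0$, and it shows that $T(\cS)\subset M^1\subset\cM^r$. So $T$ extends by density to a bounded operator $\cM^{p,q}\to\cM^r\hookrightarrow\cM^{p,q}$.
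\end{proof}

Since $T(\cS)\subset M^1$, in the remaining arguments it is enough to prove the norm estimates for $f\in\cS$.

\begin{remark}
For $p<q$, Guo and Zhao \cite[Theorem 1.1]{GZ} showed that boundedness on $M^{p,q}$ holds under the weaker condition $s_1,s_2\geq0$, $s_1+s_2>d(\frac1p-\frac1q)$. For tame phases this also follows from \eqref{key}. Define $\rho\in[p,q]$ by splitting $\frac1p-\frac1q$ into $\frac1p-\frac1\rho$ and $\frac1\rho-\frac1q$ in the proportion $s_1:s_2$. Then $\la\cdot\ra^{-s_1}\in L^\mu$ and $\la\cdot\ra^{-s_2}\in L^\nu$, where now $\frac1\mu=\frac1p-\frac1\rho$ and $\frac1\nu=\frac1\rho-\frac1q$. By \eqref{change} and H\"older's inequality,
\begin{align*}
\iint w\,F_b\,H_a&\leq\|\la\eta\ra^{-s_2}F_b\|_{L^\rho}\,\|\la x\ra^{-s_1}H_a\|_{L^{\rho'}}\\
&\lesssim\|\la\eta\ra^{-s_2}V_gf(y,\eta)\|_{L^\rho}\,\|\la x\ra^{-s_1}V_gh(x,\xi)\|_{L^{\rho'}}\\
&\lesssim\|f\|_{M^{\rho,q}}\|h\|_{M^{p',\rho'}}.
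\end{align*}
By (M1) this is $\lesssim\|f\|_{M^{p,q}}\|h\|_{M^{p',q'}}$, and (M2) applies. We do not address the rougher phases or the necessity results of \cite{GZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{flat}]
Here $w=1$. Put $\Theta(x,\eta)=(\nabla_x\Phi(0,\eta),\nabla_\eta\Phi(x,\eta))$. By \eqref{flatcond}, $\Theta-\nabla\Phi$ is bounded. The definition of $W$ shows that $W(\zeta+\zeta')\lesssim W(\zeta)$ for $\zeta'$ in a fixed bounded set. So \eqref{pointwise} holds with $\Theta$ in place of $\nabla\Phi$, and the proof of Proposition \ref{bilinear} gives \eqref{key} with $H_a$ replaced by
\[
\widetilde H_a(x,\eta)=|V_gh(x,\nabla_x\Phi(0,\eta)+a)|.
\]
Apply \eqref{change} to the function $\xi\mapsto\|V_gh(\cdot,\xi)\|_{L^{p'}}$ to get $\|\widetilde H_a\|_{L^{p',q'}}\leq\delta^{-1/q'}\|h\|_{M^{p',q'}}$. H\"older's inequality and the first bound in \eqref{FH} now give $|\la Tf,h\ra|\lesssim\|\sigma\|\,\|f\|_{M^{p,q}}\|h\|_{M^{p',q'}}$, and we conclude by (M2).
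\end{proof}

\section{Boundedness of FIOs $\cM^{p,q}\to\cM^{q,p}$}\label{secswap}

\begin{proof}[Proof of Theorem \ref{swap}]
Under assumption (b), Theorem \ref{main} (ii) shows that $T$ maps $\cM^{p,q}$ boundedly into $\cM^q\hookrightarrow\cM^{q,p}$.

Assume (a), so that $w=1$. By \eqref{key}, H\"older's inequality, the first bound in \eqref{FH} and (M2), it suffices to show that
\[
\|H_a\|_{L^{p',q'}}\lesssim\|h\|_{M^{q',p'}}\qquad\text{uniformly in }a.
\]
For fixed $\eta$, the map $x\mapsto\nabla_x\Phi(x,\eta)$ satisfies the hypotheses of \eqref{change}. Let $\xi\mapsto X(\xi,\eta)$ be its inverse. By the implicit function theorem, $X$ is smooth and
\[
\partial_\eta X=-(\Phi''_{xx})^{-1}\Phi''_{x\eta},
\]
with the right-hand side evaluated at $(X(\xi,\eta),\eta)$. This matrix is bounded, and its determinant is bounded away from zero. So \eqref{change} also applies to $\eta\mapsto X(\xi,\eta)$, uniformly in $\xi$. Put $B(x,\xi)=|V_gh(x,\xi+a)|$. We use the first change of variables, then Minkowski's integral inequality (note that $p'<q'$), and then the second change of variables:
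\begin{align*}
\|H_a\|_{L^{p',q'}}
&\lesssim\Big\|\,\|B(X(\xi,\eta),\xi)\|_{L^{p'}_\xi}\Big\|_{L^{q'}_\eta}
\leq\Big\|\,\|B(X(\xi,\eta),\xi)\|_{L^{q'}_\eta}\Big\|_{L^{p'}_\xi}\\
&\lesssim\|B\|_{L^{q',p'}}=\|h\|_{M^{q',p'}}.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Boulkhemair, Remarks on a Wiener type pseudodifferential algebra and Fourier integral operators, \emph{Math. Res. Lett.} 4 (1997), 53--67.

\bibitem{CT} F. Concetti and J. Toft, Schatten--von Neumann properties for Fourier integral operators with non-smooth symbols, I, \emph{Ark. Mat.} 47 (2009), 295--312.

\bibitem{CN} E. Cordero and F. Nicola, Boundedness of Schr\"odinger type propagators on modulation spaces, \emph{J. Fourier Anal. Appl.} 16 (2010), 311--339; arXiv:0807.2380.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier integral operators, \emph{Commun. Pure Appl. Anal.} 9 (2010), 1--21; arXiv:0710.3652.

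\bibitem{CTW} E. Cordero, A. Tabacco and P. Wahlberg, Schr\"odinger-type propagators, pseudodifferential operators and modulation spaces, \emph{J. Lond. Math. Soc.} 88 (2013), 375--395; arXiv:1207.2099.

\bibitem{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{G2} K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, \emph{Rev. Mat. Iberoam.} 22 (2006), 703--724.

\bibitem{GZ} W. Guo and G. Zhao, Sharp estimates of the Schr\"odinger type propagators on modulation spaces, arXiv:2507.05039.

\bibitem{S} J. T. Schwartz, \emph{Nonlinear Functional Analysis}, Gordon and Breach, New York, 1969.

\bibitem{TCG} J. Toft, F. Concetti and G. Garello, Schatten--von Neumann properties for Fourier integral operators with non-smooth symbols II, \emph{Osaka J. Math.} 47 (2010), 739--786.

\end{thebibliography}

\end{document}
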